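\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\begin{center}
{\Large \bf Cutoff logarithms at one and two loops in universal,\\
nonuniversal, and split five dimensional models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the leading cutoff dependence of the $Z\bar bd$ vertex,
$B-\bar B$ mixing and the $\rho$ parameter in three five dimensional
models. In the split model, all three are only logarithmically divergent at
one loop. The linear and cubic divergences reported earlier are absent when
$SU(2)$ invariance is maintained. We give the exact coefficients and bound the
degree of divergence at every loop order. In the universal model, where the
one loop results are finite, we calculate two loop logarithms for all three
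quantities. For the $\rho$ parameter the coefficient is complete in the strong,
top Yukawa and Higgs quartic couplings. In the nonuniversal model, the
$Z\bar bd$ vertex develops a double logarithm at two loops.

\vskip 5pt \noindent \texttt{PACS Nos:~11.10.Kk, 12.60.-i} \\
\texttt{Key Words:~Extra dimension, Kaluza-Klein tower, Renormalization}
\end{abstract}

\renewcommand{\thesection}{\Roman{section}}

\section{Introduction}
An extension of the standard model (SM) to the orbifold $S^1/Z_2$ of radius $R$
holds only below a cutoff $\Lambda=n_S/R$. To know how predictive it is, one
needs the loop order at which an observable first depends on $n_S$ and the
coefficient of that dependence. Dey and Bhattacharyya \cite{db} compared the
one loop degrees of divergence in three scenarios. All three have Kaluza-Klein
(KK) towers for the gauge and Higgs fields.

{\bf 1. Universal Extra Dimension (UED):}~ Every fermion has a tower. The three
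quantities of interest are finite at one loop \cite{acd,buras,ops}. Power
counting allows a logarithm at two loops \cite{acd}, and the operator that
would affect $\rho$ has been estimated by dimensional analysis \cite{ay}. To
our knowledge no two loop coefficient has been calculated. More recent work on
the ultraviolet (UV) structure \cite{fw,cipp} treats the renormalization of
the couplings already present in the Lagrangian.

{\bf 2. Nonuniversal Extra Dimension (NUED):}~ The fermions live on the brane.
Papavassiliou and Santamaria \cite{ps} obtained the leading one loop top quark
effects. The $Z$ vertex is finite and the box is logarithmically divergent
(see also \cite{db0}).

{\bf 3. Split:}~ Two generations live in the bulk and the third on the brane,
an arrangement studied at tree level by Carone \cite{carone}. Ref.~\cite{db}
reports one loop divergences $\Lambda$, $\ln\Lambda$ and $\Lambda^3$ for the
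$Z\bar bd$ vertex, $B-\bar B$ mixing and $\Delta\rho$, respectively.

We improve this comparison in two directions. First, we show that the three
split entries are all $\ln\Lambda$, and we find their coefficients in the full
gauge theory. Second, we calculate two loop divergences for the four entries
that \cite{db} lists as finite. The results are collected in Table~2.

The idea of counting independent KK sums comes from \cite{ps,db0,db}. We turn
it into a formula valid at any order and combine it with gauge invariance.
Related power counting, divergent KK top loops, and propagator representations
of $\Delta\rho$ have been discussed for warped models in
\cite{cgtt,cdptw,yp}. We also use the background field method \cite{abbott},
the gaugeless limit \cite{barb} and infrared rearrangement \cite{vlad}.

\section{The split scenario and its power counting}

1. We work in Euclidean space with $0\le y\le L=\pi R$. The bulk action is
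normalized as $L^{-1}\int dy$, so that all couplings are those of the zero
modes. An even field takes the value
$\phi^{(0)}+\sqrt2\sum_{n=1}^{n_S}\phi^{(n)}$ on the brane at $y=0$. As in
\cite{db}, the four dimensional (4d) integrals are done at fixed $n_S$, and
Yukawa couplings between two bulk fermions are bulk interactions. The Higgs
potential is $\lambda(H^\dagger H-v^2/2)^2$. We write
\begin{equation}
m=y_tv/\sqrt2,\qquad a=\pi Rm,\qquad \epsilon=1-|V_{tb}|^2,\qquad
\xi_t=V_{td}^*V_{tb}.
\end{equation}

2. Let $P_u$ and $P_d$ project the left-handed up and down mass eigenstates
onto the brane field. The two members of a doublet must be in the same place,
so $P_u=VP_dV^\dagger$. Ref.~\cite{db} puts both $t_L$ and $b_L$ on the brane,
that is, $P_u=P_d={\rm diag}(0,0,1)$. This gives
$\tr(P_u-VP_dV^\dagger)^2=2\epsilon$, and therefore breaks $SU(2)$ explicitly.
The cubic divergence found there is proportional to this same $\epsilon$.

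We keep $b_L$ on the brane. This choice avoids $b\to d$ transitions through
tree level KK exchange \cite{carone,dpq}, so that the processes begin at one
loop, as assumed in \cite{db}. With $Q_{1,2}$ the bulk doublets and $q_3$ the
brane doublet, the top Yukawa coupling is then necessarily
\begin{equation}\label{yuk}
y_t\,\bar\chi\tilde H t_R\big|_{y=0}+{\rm h.c.},\qquad
\chi=V_{td}Q_1+V_{ts}Q_2+V_{tb}q_3 .
\end{equation}
A Yukawa vertex that joins a bulk fermion to a brane fermion will be called
{\em mixed}. Explicit coefficients below neglect the other Yukawa couplings
unless stated otherwise. The power counting does not.

3. Put $s=k^2$. For $v=0$, the propagators of $H$ and $\chi$ between two points
on the brane are $G$ and $-i\slashed kF$, where
\begin{equation}\label{GF}
G(s)=\sum_{|n|\le n_S}\frac1{s+n^2/R^2},\qquad
F(s)=\frac{1-\epsilon}{s}+\epsilon\,G(s).
\end{equation}
NUED corresponds to $F=1/s$, and the SM to $F=G=1/s$. The terms in $G$ and
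$-sG'$ decrease with $|n|$, so each sum differs from its integral by at most
$1/s$. Hence, for $1/L\le k\le\Lambda$,
\begin{equation}\label{asy}
G=\frac Lk+O\Big(\frac1s+\frac L\Lambda\Big),\qquad
sG'=-\frac L{2k}+O\Big(\frac1s+\frac L\Lambda\Big).
\end{equation}
For $k\ge\Lambda$ both are bounded in magnitude by $(2n_S+1)/s$. In the one
loop integrals below, the error terms and the region $k>\Lambda$ give
contributions that stay bounded as $n_S\to\infty$.

4. Gauge transformations independent of $y$ act within each KK level, so the
truncation respects them. In a background field gauge, the overall divergences
of graphs with zero mode external lines are therefore gauge invariant local
operators. Let $d_O$ be the 4d dimension of such an operator.

Operators with $d_O\le4$, in the bulk or on a brane \cite{ggh}, renormalize the
parameters of the model. {\em We take them to be renormalized throughout}, with
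finite brane terms of loop size. They do not contribute directly to our three
quantities. A Higgs kinetic term preserves $\rho=1$. A flavor changing kinetic
term is removed by a field redefinition that leaves the zero mode $Z$ coupling
diagonal.

The relevant operators have the form $H^ED^2$, $\bar q\gamma qH^{E-2}D$ or
$(\bar q\gamma q)^2H^{E-4}$, possibly with more derivatives or field strengths.
Here $E$ is the number of legs other than gauge fields, and each insertion of
$v$ counts as a leg. In every case
\begin{equation}\label{dim}
d_O\ge\max(6,E+2).
\end{equation}

5. Consider a one-particle irreducible $\ell$ loop graph with $N$ independent
KK sums. Scale all 4d momenta and KK masses together. The 4d integrand with its
measure has degree $4-d_O$, and each sum adds one. The superficial degree of
divergence is thus
\begin{equation}\label{omega}
\omega=4-d_O+N .
\end{equation}
If there is no brane vertex, $N\le\ell$.

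Otherwise, let there be $I_B$ bulk lines, $V_B$ bulk vertices, $I_f$ brane
lines, $V_f$ brane vertices of which $M$ are mixed, and $E_f$ external brane
fermions. Counting the ends of brane lines gives $2I_f+E_f=2V_f-M$. Now merge
all brane vertices into one point. The bulk lines then form a connected graph,
and KK conservation at the bulk vertices fixes, up to signs, the labels on a
spanning tree. So $N\le I_B-V_B$. Using $\ell=I_B+I_f-V_B-V_f+1$, we obtain
\begin{equation}\label{N}
N\le\ell-1+\tfrac12(M+E_f).
\end{equation}

6. In UED, Eqs.~(\ref{dim}) and (\ref{omega}) give $\omega\le\ell-2$. In NUED,
$M=0$. Then $\omega\le\ell-2$ for the $Z$ vertex, $\omega\le\ell-1$ for the
box, and $\omega\le\ell-3$ for graphs for $\Delta\rho$ that contain a fermion
loop.

In the split model each external $b_L$ lies on a fermion line that ends on a
$d_L$. This line has an odd number of mixed vertices, since it passes from the
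brane to the bulk. It has an even number of Yukawa vertices, since both ends
are doublets. It therefore contains an unmixed Yukawa vertex. Ignoring external
gauge legs, the sum of $({\rm valence}-2)$ over all vertices is $2\ell-2+E$.
Consequently $M+E_f\le2\ell-2+E$, and for all three processes
\begin{equation}\label{bound}
\omega\le2\ell+2-d_O+E/2\le2\ell+1-d_O/2\le2\ell-2 .
\end{equation}
Equality requires $d_O=6$, $E=4$, and that every vertex be a Yukawa vertex,
apart from the attachment of external gauge fields.

7. At one loop, $\omega<0$ implies convergence. If only some KK numbers grow
with the loop momentum, the degree is lower than (\ref{omega}). At fixed
momentum, every chain of bulk lines between brane vertices falls at least as
$n^{-2}$. The only possible exception, the mass term of a single fermion
propagator, connects an even to an odd component and so vanishes on the brane.
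Finally, no KK line can occur outside the loop, because our external fields
cannot form a tree level source for it.

It follows that {\em the split model has at most a logarithmic divergence in
these processes at one loop, and only pure Yukawa graphs contribute to it}. All
graphs with internal gauge bosons add up to a finite result. The gaugeless
limit therefore gives the divergent terms of the full theory exactly.

\section{Cutoff dependence of the three processes}
We now treat the electroweak gauge fields as constant backgrounds. We normalize
the left-handed $Z$ coupling, the box function and $\Delta\rho$ to their
leading SM values:
\begin{equation}
\delta g_L=\xi_t\frac{m^2}{16\pi^2v^2}\,r_Z,\qquad
S=\frac{m^2}{4M_W^2}\,r_B,\qquad
\Delta\rho=\frac{N_cm^2}{16\pi^2v^2}\,r_\rho .
\end{equation}
As in \cite{db}, $\delta g_L$ and $\Delta\rho$ refer to the zero mode vertex and
self energies.

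When lines are labeled by covariant momenta, the background appears only as a
shift $z$ at each mass insertion. Integrating out the doublets gives the
singlet top propagator $S_U=-i\slashed u$, with
\begin{equation}\label{K}
u_\mu=\cK_\mu/\cK^2,\qquad \cK_\mu=k_\mu+m^2f_\mu(k+z),\qquad
f_\mu(k)=k_\mu F(k^2).
\end{equation}
Let $\parallel$ and $\perp$ denote components relative to $k$. The first order
variations are
\begin{equation}\label{var}
z\cdot\partial f=z_\perp F+z_\parallel(F+2sF'),\qquad
\delta u=(\delta\cK_\perp-\delta\cK_\parallel)/\cK^2 .
\end{equation}
We use $\int_k$ for $\int d^4k/(2\pi)^4$ in NUED and the split model. In UED
the same formulas hold for 5d vectors, with $F=1/k^2$ and
$\int_k=L\int d^5k/(2\pi)^5$. For a single level $n\ge1$ one instead sets
$k_5=n/R$ and integrates over the 4d momentum.

At two loops in UED, the parts of a graph localized at the fixed points have
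one sum fewer than the bulk part, and so have no overall divergence. We can
therefore work in flat five dimensional space and expand in $m$ and $z$. The
inner loop reduces to the standard integral
\begin{equation}\label{B}
B_{ij}=\int\!\frac{d^5q}{(2\pi)^5}\frac1{q^{2i}(q-k)^{2j}}
=\frac{A_iA_jA_{5-i-j}}{(4\pi)^{5/2}}\,k^{5-2i-2j},\qquad
A_i=\frac{\Gamma(\frac52-i)}{\Gamma(i)} .
\end{equation}
In particular $B_{11}=-k/128\pi$, $B_{21}=1/64\pi k$ and
$B_{31}=-1/128\pi k^3$. For integer indices (\ref{B}) has no poles, so the bulk
subgraphs have neither UV nor infrared logarithms. The overall logarithm is
then independent of the regulator and of the momentum routing. It comes from
$\int_k k^{-5}=L\ln n_S/12\pi^3$. We abbreviate $\kappa=y_t^2L/64\pi$.

\subsection{\boldmath{$Z\bar bd$} vertex}
A constant photon field is pure gauge, so we may couple the $Z$ to the charge
$T_3-\frac32Q$. Down quarks are then neutral. Their kinetic terms vanish at
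zero momentum, which takes care of wave function renormalization. The fields
$t_R$ and $\phi^+$ have equal charges, and that of $t_L$ is larger by
$\frac12$. Thus $z=gZ/2\cos\theta_W$.

The self energy is $iy_t^2\xi_t\,\bar d_L[\int_k\cD\slashed u]b_L$, where $\cD$
is the charged scalar propagator. To first order in $z$,
\begin{equation}\label{rZ0}
r_Z\,z_\mu=16\pi^2\int_k\cD\,u_\mu .
\end{equation}
For a brane localized $t_R$ we have $\cD=G$. Averaging (\ref{var}) over
directions then gives
\begin{equation}\label{rZ}
r_Z=\frac{m^2}2\int_0^\infty ds\,\frac{G\,(F-sF')}{(1+m^2F)^2}.
\end{equation}

{\bf 1. SM:}~ Setting $F=G=1/s$ gives $r_Z=1$, which confirms the sign and
normalization.

{\bf 2. UED:}~ At order $m^2z$ the integrand of (\ref{rZ0}) is $m^2z/k^6$. The
sum over levels gives the known one loop term $a^2/12$ \cite{ops}.

At order $y_t^6$, the first and last vertices on the quark line must be joined
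by the charged scalar, because a down quark does not couple to $v$. The second
loop corrects either $\cD$ or $\cK$. For $\cD=1/(k^2+\Pi)$, the closed quark
loop gives
\begin{equation}\label{Pi}
\Pi=-4N_cy_t^2\int_q\Big(\frac q{q^2}+\frac{m^2z}{q^4}\Big)\cdot
\frac{q-k}{(q-k)^2}
=N_c\kappa\Big(-k^3+3m^2\frac{z\cdot k}k\Big).
\end{equation}
There are three corrections to $\cK$:
\begin{itemize}
\item[(a)] The singlet self energy adds
$y_t^2LB_{11}k_M=-\frac12\kappa k\,k_M$.
\item[(b)] The doublet self energy is half as large. It multiplies $f(k+z)$ by
$1+\frac14\kappa|k+z|$, and so adds $\kappa m^2z_\perp/4k$ at order $z$.
\item[(c)] A neutral scalar spanning both mass insertions adds
$-y_t^2Lm^2B_{21}z=-\kappa m^2z/k$.
\end{itemize}
In five dimensions $z_\parallel$ averages to $z/5$. Taking the two terms of
(\ref{Pi}) and then (a), (b), (c) in order, we find
\[
\cD u\to\frac{m^2z}{k^6}\Big[1+\kappa k\Big(N_c-\frac35N_c+1+\frac15-\frac35
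\Big)\Big].
\]
The divergence at this order in the couplings is therefore
\begin{equation}\label{ZU}
\delta r_Z=\frac{(2N_c+3)\,y_t^2}{240\pi^2}\,a^2\ln n_S .
\end{equation}

{\bf 3. NUED:}~ For $F=1/s$, Eq.~(\ref{rZ}) is the finite integral of
\cite{ps}. At two loops the graphs are those just listed, with 4d fermions.
Put $\hat y=y_t^2/16\pi^2$ and renormalize the brane Higgs kinetic term at a
fixed scale $\mu$. The insertions containing a logarithm of $k$ are
\begin{equation}
\Pi=N_c\hat y\Big(-s\ln\frac s{\mu^2}+2m^2\frac{z\cdot k}s\ln\frac s{m^2}
\Big),\qquad
\delta\cK=-\hat y\,m^2z\,G(s)\ln\frac s{m^2}.
\end{equation}
The first term is the usual 4d self energy, and the second comes from
$m\ll q\ll k$ in the 4d version of (\ref{Pi}). The third comes from the same
region of graph (c). Insertions (a) and (b) grow as $kL$ after subtraction,
with no logarithm multiplying that power, so they yield only $\ln n_S$.

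Now use $\delta\cD=-G^2\Pi$, $G^2\simeq L^2/s$ and $z_\parallel\to z/4$. The
three terms contribute
$\hat ya^2(N_c-\frac12N_c-\frac12)\int(ds/s)\ln(sR^2)$. Hence, at order
$y_t^6$,
\begin{equation}\label{ZN}
\delta r_Z=\frac{(N_c-1)\,y_t^2}{16\pi^2}\,a^2\ln^2n_S+O(\ln n_S).
\end{equation}
This includes the effect of divergent four-fermion subgraphs, for which no
counterterm has been added.

{\bf 4. Split:}~ By (\ref{asy}), $G(F-sF')\simeq3\epsilon L^2/2s$ and
$m^2F\to0$ at large $k$. Eq.~(\ref{rZ}) gives
\begin{equation}\label{ZS}
r_Z=\tfrac32\,\epsilon\,a^2\ln n_S+O(1).
\end{equation}
Here and below, $O(1)$ means bounded as $n_S\to\infty$. By item 7 of
Section~II, this is the entire one loop divergence. A term linear in $\Lambda$
and independent of $v$, as in \cite{db}, would be a flavor changing $Z$
coupling of dimension four, which gauge invariance forbids.

\subsection{\boldmath{$B-\bar B$} mixing}
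The box has two charged scalars and two singlet propagators. With $z=0$ and the
index $\mu$ running over four dimensions,
\begin{equation}\label{rB}
r_B=16\pi^2m^2\int_k\cD^2u_\mu u_\mu .
\end{equation}
For a brane localized $t_R$ this is
$r_B=m^2\int_0^\infty ds\,G^2/(1+m^2F)^2$.

{\bf 1. SM:}~ The integral equals one.

{\bf 2. UED:}~ The one loop integrand averages to $4/(5k^6)$ at large $k$. At
order $y_t^6$, each scalar line acquires a factor $1+N_c\kappa k$ and each
singlet line a factor $1+\frac12\kappa k$, as found above.

There is one other irreducible topology. One quark line has four vertices, with
the outer two joined to each other and the inner two joined to the second
quark line. This replaces $\slashed k/k^2$ by
\[
\frac{\slashed k}{k^2}-y_t^2\int_q
\frac{\slashed q(\slashed q-\slashed k)\slashed q}{q^6(q-k)^2}
=\frac{\slashed k}{k^2}-\frac{y_t^2L}2(B_{21}-k^2B_{31})\slashed k
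=\frac{\slashed k}{k^2}\Big(1-\frac34\kappa k\Big).
\]
Each of the three corrections can occur in two places. The total relative
correction is $2\kappa k(N_c+\frac12-\frac34)$, and so
\begin{equation}\label{BU}
\delta r_B=\frac{(4N_c-1)\,y_t^2}{120\pi^2}\,a^2\ln n_S .
\end{equation}

{\bf 3. NUED:}~ Eq.~(\ref{rB}) reproduces the integral of \cite{ps} and its
divergence $2a^2\ln n_S$.

{\bf 4. Split:}~ Since $m^2F\to0$ at large $k$, the coefficient is the same as
in NUED for every $\epsilon$:
\begin{equation}\label{BS}
r_B=2a^2\ln n_S+O(1).
\end{equation}
The divergence attributed to the $W$ boxes in \cite{db} is excluded by
(\ref{bound}). In such a box each quark line can change flavor only through
mass insertions, and these raise $d_O$ above six.

\subsection{The \boldmath{$\rho$} parameter}
Take a constant $SU(2)$ background along one generator and diagonalize it. The
doublet components $\alpha=\pm$ then have momenta $k+z_\alpha$, with
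$z_\pm=\pm z$ and $z=gW/2$. The mass term couples the singlet to
$c_+Q_++c_-Q_-$, where $c_+^2+c_-^2=1$. The parameter $\eta=c_+^2-c_-^2$ equals
1 for $W^3$ and 0 for $W^1$. At order $z^2$ the vacuum energy has the form
$V_0+\eta^2V_\eta$, with tree value $v^2z^2/2$. Therefore
\begin{equation}\label{rho}
\Delta\rho=-2V_\eta/v^2z^2 .
\end{equation}

In (\ref{K}), $f(k+z)$ is now replaced by
$\sum_\alpha c_\alpha^2f(k+z_\alpha)$. Through order $z^2$ this depends on
$\eta$ only by the term $\eta\,z\cdot\partial f$. The doublet determinant does
not depend on $\eta$. A brane localized $t_R$ contributes
$-N_c\int_k\ln\cK^2$, whose second variation is
$-N_c\int_k(\delta\cK_\perp^2-\delta\cK_\parallel^2)/\cK^2$. Using
(\ref{var}), we obtain
\begin{equation}\label{rrho}
r_\rho=\frac{m^2}2\int_0^\infty ds\,
\frac{3F^2-(F+2sF')^2}{(1+m^2F)^2}.
\end{equation}
Like (\ref{rZ}) and (\ref{rB}), this holds to all orders in $mR$ and
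$\epsilon$.

{\bf 1. SM:}~ For $F=1/s$ we recover $r_\rho=1$.

{\bf 2. UED:}~ Each level contributes $-2N_c\int\ln\cK^2$ to the vacuum energy.
This gives $4m^2R^2/3n^2$ in $r_\rho$ at leading order, and $2a^2/9$ after
summation.

At two loops we need the term of order $\eta^2m^4z^2$. A graph of order $m^4$
has two open $SU(2)$ index lines, and each produces a factor $\eta$ when
expanded to first order in $z$. Purely scalar graphs do not contribute, by
custodial symmetry. Nor do graphs whose quark loop has no mass insertion. The
possible couplings are thus $g_s^2$, $y_t^2$ and $\lambda$.

Let $k=p-q$, $X=p^2$, $Y=q^2$, $W=k^2$, and define $\langle\Phi\rangle$ by
\[
\int_p\int_q\Phi=\langle\Phi\rangle\,\frac{L^2\ln n_S}{1536\pi^4}.
\]
For $i+j+l=5$, Eq.~(\ref{B}) gives
\begin{equation}\label{rule}
\langle X^{-i}Y^{-j}W^{-l}\rangle=
\begin{cases}
-1&\text{for permutations of }(3,1,1),\\
\phantom{-}2&\text{for permutations of }(2,2,1),\\
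\phantom{-}0&\text{otherwise.}
\end{cases}
\end{equation}
Scalar products are eliminated with $p\cdot q=(X+Y-W)/2$. For example,
$\langle p\cdot q/X^4YW\rangle=-\frac12$ and
$\langle p\cdot q/X^3Y^2W\rangle=\frac12$. We set $z^2=1$ and average
$z_Mz_N\to\delta_{MN}/5$.

A massless quark propagator is $-i\sigma$, and its first order shift is
$-i\tau$, where
\[
\sigma=\frac{\slashed p}X,\qquad \tau=-\sigma\slashed z\sigma,\qquad
\sigma\tau\sigma=-\frac{\slashed z}{X^2},\qquad
\tau\sigma\tau\to-\frac35\sigma^5 .
\]
We write $V_\eta=N_cm^4z^2\,C\,L^2\ln n_S/1536\pi^4$ and compute the three
parts of $C$.

{\em Gluon exchange.} The vacuum graph, summed over the flavor indices of the
full quark propagator $S$, is
\[
-\tfrac12g_s^2N_cC_F\int_p\int_q\tr[\gamma_MS(p)\gamma_MS(q)]/W .
\]
The mass insertions divide the loop into segments $Q,U,Q,U$, and each $Q$
segment carries one $\tau$. Define
$[A,B]=\langle\frac14\tr\gamma_MA(p)\gamma_MB(q)/W\rangle$. The symmetry
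factor $\frac12$ of the loop cancels the two orderings of the gluon ends, and
six propagators give $(-i)^6=-1$. So this graph contributes $2C_Fg_s^2$ times
the sum of the brackets in Table~1.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Gluon ends on & Multiplicity & Brackets & Value\\ \hline
the same $U$ & 2 & $[\sigma\tau\sigma\tau\sigma,\sigma]$ & $-\frac9{10}$\\
different $U$ & 1 & $[\sigma\tau\sigma,\sigma\tau\sigma]$ & $-6$\\
$U$ and $Q$ & 4 &
$[\tau\sigma,\sigma\tau\sigma^2]+[\sigma^2,\sigma\tau\sigma\tau]$ &
$\frac9{10}+3$\\
the same $Q$ & 2 &
$[\sigma^2\tau\sigma^2,\tau]+2[\tau\sigma\tau\sigma^2,\sigma]$ &
$\frac35-\frac95$\\
different $Q$ & 1 &
$2[\tau\sigma\tau,\sigma^3]+2[\tau\sigma^2,\sigma^2\tau]$ &
$\frac95-\frac{24}5$\\ \hline
\end{tabular}
\caption{{\sf Gluon exchange contributions to $V_\eta$.}}
\end{center}
\end{table}

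The values follow from (\ref{rule}) and the identities
\begin{gather*}
\gamma_M\slashed p\gamma_M=-3\slashed p,\qquad
\gamma_M\slashed p\slashed z\gamma_M=4p\cdot z+\slashed p\slashed z,\\
\tfrac14\tr\tau(p)\tau(q)\to\frac{XY+4(p\cdot q)^2}{5X^2Y^2}.
\end{gather*}
The weighted sum is $\frac{12}5$, so $C_g=\frac{24}5C_Fg_s^2$.

As a check, give the four segments independent shifts $z_1,\dots,z_4$.
Invariance under a common shift requires $2c_{11}+2c_{12}+c_{13}=0$, where
$c_{ij}$ is the coefficient of $z_i\cdot z_j$ in the sum of brackets. Table~1
gives $c_{13}=\frac{12}5$. A separate evaluation by the same rules gives
$c_{11}=-\frac65$ and $c_{12}=0$.

{\em Scalar exchange.} The graph is
\begin{equation}\label{scal}
N_cy_t^2\int_p\int_q\sum_{\alpha\beta}
\tr[S_{\beta\alpha}(p)S_U(q)]\,\cD_{\alpha\beta}(k),
\end{equation}
where $S_{\beta\alpha}$ is the doublet propagator. First take
$\cD_{\alpha\beta}=\delta_{\alpha\beta}/(k+z_\alpha)^2$ and shift
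$p\to p-z_\alpha$. This removes $z_\alpha$ from the scalar and from the two
adjacent doublet propagators, and moves it to whatever lies between them.

The line $p$ can carry zero, two or four mass insertions. In the first case the
closed index loop gives a factor 2. The three cases yield, respectively,
\begin{align*}
2\Big\langle\frac{\tr\sigma(p)(\sigma\tau\sigma\tau\sigma)(q)}{4W}\Big\rangle
&=\frac35,&
-\Big\langle\frac{z^2}{X^2Y^2W}\Big\rangle&=-2,&
\Big\langle\frac{(z\cdot p)\tr\tau(p)\sigma(q)}{X^3W}\Big\rangle&=\frac25 .
\end{align*}
The common prefactor is $4(-i)^6y_t^2$, so $C_y=4y_t^2$.

{\em Higgs mass insertion.} Denote the fluctuation of $\tilde H$ by $\phi$. The
quartic coupling adds
\begin{align*}
\delta\langle\phi_\alpha\phi_\beta^*\rangle
&=-\frac{2\lambda m^2}{y_t^2}
\frac{c_\alpha c_\beta}{(k+z_\alpha)^2(k+z_\beta)^2},&
\delta\langle\phi_\alpha\phi_\beta\rangle
&=-\frac{2\lambda m^2}{y_t^2}
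\frac{c_\alpha c_\beta}{(k+z_\alpha)^2(k-z_\beta)^2}.
\end{align*}
The first enters (\ref{scal}). If the doublet line has no mass insertion,
$z_\alpha$ can be shifted away and there is no $\eta^2$ term. The second
enters a graph with one mass insertion on each quark line, whose symmetry
factor $\frac12$ is canceled by the conjugate graph.

Let $T(p,k)=\tau(p)/W-2(z\cdot k)\sigma(p)/W^2$ be the first order shift of
$\sigma(p)/W$. Then $C_\lambda=-8\lambda(I_1+I_2)$, with
\begin{align*}
I_1&=\big\langle\tfrac14\tr T(p,k)\sigma(p)T(p,k)\sigma(q)\big\rangle\\
&=\Big\langle-\frac{3\,p\cdot q}{5X^3YW^2}
-\frac{4\,[k\cdot q-2(p\cdot q)(p\cdot k)/X]}{5X^2YW^3}
+\frac{4\,p\cdot q}{5X^2YW^3}\Big\rangle
=-\frac9{10}+\frac65-\frac65,\\
I_2&=\big\langle\tfrac14\tr\sigma(p)T(p,k)\sigma(q)T(q,-k)\big\rangle\\
&=\Big\langle-\frac{3\,p\cdot q}{5X^2Y^2W^2}-\frac{2\,p\cdot k}{5X^2YW^3}
+\frac{2\,q\cdot k}{5XY^2W^3}-\frac4{5XYW^3}\Big\rangle
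=-\frac35-\frac15-\frac15+\frac45 .
\end{align*}
Thus $C_\lambda=\frac{44}5\lambda$.

Eq.~(\ref{rho}) gives $\delta r_\rho=-Ca^2\ln n_S/48\pi^2$. Adding the three
parts, the two loop divergence in the gaugeless limit is
\begin{equation}\label{RU}
\delta r_\rho=-\frac{6C_Fg_s^2+5y_t^2+11\lambda}{60\pi^2}\,a^2\ln n_S .
\end{equation}
All three terms have the same sign, so no physical choice of these couplings
cancels it.

{\bf 3. NUED:}~ At one loop $F=1/s$ and $r_\rho=1$. At two loops, graphs with a
fermion loop have $N\le1$, as do their subgraphs. They require no counterterm
with $d_O\ge6$.

{\bf 4. Split:}~ By (\ref{asy}), the term $\epsilon L/k$ cancels in $F+2sF'$,
while $3F^2\simeq3\epsilon^2L^2/s$. Eq.~(\ref{rrho}) gives
\begin{equation}\label{RS}
r_\rho=3\,\epsilon^2a^2\ln n_S+O(1).
\end{equation}
This replaces the $\epsilon\Lambda^3$ of \cite{db}. The $W$ self energies found
to be unmatched there do have $Z$ counterparts, because (\ref{yuk}) mixes the
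top quark with the up-type KK states.

The result extends to any placement of the quark multiplets and any Yukawa
matrices. Let $Y_{u,d}$ couple bulk doublets to brane singlets, and let
$Y'_{u,d}$ couple brane doublets to bulk singlets. By (\ref{N}), a divergent
loop needs four mixed vertices, so it contains only $Y$ or only $Y'$. Its
flavor structure is a combination of the traces
$\tr Y_fY_f^\dagger Y_{f'}Y_{f'}^\dagger$, with $f,f'\in\{u,d\}$. This
combination is symmetric under $u\leftrightarrow d$ and vanishes in the
custodial limit $Y_u=Y_d$. It is therefore a multiple of
$\tr(Y_uY_u^\dagger-Y_dY_d^\dagger)^2$, and likewise for $Y'$.

Eq.~(\ref{RS}) fixes the first multiple. For the second, set $F=1/s$ and
replace $k_\mu$ by $k_\mu/(sG)$ in the first term of $\cK$. The integrand of
(\ref{rrho}) then tends to $2G^2$ instead of $3\epsilon^2G^2$. Hence
\begin{equation}\label{gen}
\Delta\rho=\frac{N_cv^2R^2}{64}\Big[3\tr(Y_uY_u^\dagger-Y_dY_d^\dagger)^2
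+2\tr(Y'_uY_u'^\dagger-Y'_dY_d'^\dagger)^2\Big]\ln n_S+O(1).
\end{equation}
The quark contribution is thus finite at one loop if and only if both
differences vanish.

\section{A summary of the divergences and their removal}
Table~2 gives the first loop order at which each quantity depends on the
cutoff, together with the leading term.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{2.0}
\begin{tabular}{|c|c|c|c|}
\hline
Process & UED & NUED & Split\\ \hline
$r_Z/a^2$ & (2)~ $\dfrac{3y_t^2}{80\pi^2}\ln n_S$ &
(2)~ $\dfrac{y_t^2}{8\pi^2}\ln^2n_S$ & (1)~ $\dfrac32\epsilon\ln n_S$\\
$r_B/a^2$ & (2)~ $\dfrac{11y_t^2}{120\pi^2}\ln n_S$ &
(1)~ $2\ln n_S$ \cite{ps} & (1)~ $2\ln n_S$\\
$r_\rho/a^2$ & (2)~ $-\dfrac{8g_s^2+5y_t^2+11\lambda}{60\pi^2}\ln n_S$ &
none for $\ell\le2$ & (1)~ $3\epsilon^2\ln n_S$\\ \hline
Bound on $\omega$ & $\ell-2$ & $\ell-2,\ \ell-1,\ \ell-3$ & $2\ell-2$\\ \hline
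\end{tabular}
\caption{{\sf Leading cutoff dependence for $N_c=3$, with the loop order in
parentheses. The NUED entries for $\rho$ refer to graphs with a fermion loop.
The three NUED bounds follow the order of the rows.}}
\end{center}
\end{table}

1. In the split model, $\rho$ is the least cutoff sensitive of the three
quantities, which reverses the conclusion of \cite{db}. Take $R^{-1}=1$ TeV, so
that $a^2\simeq0.3$, and $\epsilon\simeq1.7\times10^{-3}$. One unit of
$\ln n_S$ then changes $r_B$ by $0.6$, $r_Z$ by $8\times10^{-4}$, and
$\Delta\rho$ by only $2\times10^{-8}$.

2. In UED, the two loop logarithms allowed by power counting do occur. For
$g_s^2\simeq1.1$, $y_t^2\simeq0.8$ and $\lambda\simeq0.1$, one unit of
$\ln n_S$ in (\ref{RU}) reduces the one loop KK top contribution to
$\Delta\rho$ by about 10\%. Equivalently, (\ref{RU}) fixes the running of the
coefficient of the bulk operator $|H^\dagger D_MH|^2$, which therefore cannot
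be set to zero at all scales.

3. The one loop coefficients include the effect of all gauge interactions. The
two loop coefficients omit the electroweak gauge couplings, and those for $r_Z$
and $r_B$ are the $y_t^6$ terms only. The omitted terms have different
dependence on the couplings and cannot cancel these identically. We have not
calculated the first divergence of $\Delta\rho$ in NUED. Beyond the orders
calculated, the last row of Table~2 gives only upper bounds on the superficial
degree.

{\bf A remedy}:~ Ref.~\cite{db} proposed exponential form factors to control
the divergences. At one loop in the split model, local counterterms suffice.
For the couplings (\ref{yuk}), the three logarithms are absorbed by the brane
operators
\[
(H^\dagger i\overleftrightarrow{D}_\mu H)(\bar\chi\gamma_\mu\chi),\qquad
(\bar\chi\gamma_\mu\chi)^2,\qquad |H^\dagger D_\mu H|^2 .
\]
Their coefficients are new parameters, with the scale dependence given by
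(\ref{ZS}), (\ref{BS}) and (\ref{RS}). Once they are fixed, the three one loop
amplitudes have finite limits as $n_S\to\infty$.

\end{document}
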